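\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\cP}{\mathcal P}

\title{Optimal Data-Driven Capital Buffers in Ruin Models:\\ Finite-Sample Safety and the Exact Logarithmic Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An insurer observes $n$ increments of a random walk with unknown law and must choose a capital buffer that the maximum of an independent future walk exceeds with probability at most $\delta$. For $\delta=e^{-cn}$, Henkes, van Parys and Zwart identified a profile $f^*$ whose lower semicontinuous majorants attain the exponent $c$ and which no regular rule can undercut.

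We remove the regularity conditions and make the guarantee exact. For an arbitrary model class we construct a rule whose ruin probability is at most $\delta$ for every $n$ and every law in the class. It attains the upper semicontinuous envelope of $f^*$, while no safe rule of any kind falls below $f^*$. This holds throughout the range $\log(1/\delta)/n\to c\in[0,\infty]$, and the envelope cannot be dropped in general.

For the nonparametric two-level envelope class we then determine the optimal buffer up to an additive constant, on a dense set of laws. At nondegenerate laws it equals $nf^*+\frac{k}{2y^*}\log n+O(1)$, where $y^*$ is the least favourable adjustment coefficient and $k\in\{1,2\}$ counts the active constraints. An explicit rule that is safe for every $n$ attains this value. The uncorrected rule $nf^*$ exceeds the tolerance by a factor of order at least $\sqrt n$ under some law in the class.
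\end{abstract}

\section{Introduction}

An insurer whose net losses form a random walk with increment law $P$ is ruined when the all-time maximum $M$ of the walk exceeds its capital. With $\gamma(P)$ the adjustment coefficient, Lundberg's inequality \cite{asmussen} reads
\begin{equation}\label{eq:lundberg}
 \Prob_P\{M>x\}\le e^{-\gamma(P)x},\qquad x\ge0 .
\end{equation}
Henkes, van Parys and Zwart \cite{hpz} ask how much capital is needed when $P$ is only known to lie in a class $\cP$ and $n$ past increments are available. The ruin probability is taken over both the data and the future, and the tolerance is $\delta=e^{-cn}$. When the whole empirical law is observed, their answer is the profile
\begin{equation}\label{eq:fstar}
 f^*(c,Q)=\sup_{P\in\cP}\frac{(c-D(Q\|P))_+}{\gamma(P)} .
\end{equation}
Their main result states that lower semicontinuous majorants of $f^*$ give ruin probability at most $e^{-cn+o(n)}$, and that rules converging locally uniformly to a continuous profile cannot do so if they fall below $f^*$ \cite[Theorems~4.2 and~4.4]{hpz}. For a class defined by two exponential moment bounds they also show that $f^*$ itself attains the exponent $c$ \cite[Proposition~6.5]{hpz}.

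Three questions remain. Can the ruin probability be kept below $\delta$ itself, for every $n$ and uniformly over $\cP$? Can an irregular rule do better than $f^*$? And what is the optimal buffer beyond its leading term? The last question matters because a bounded change in capital already changes the ruin probability by a constant factor.

Several lines of work bear on these questions. Exact ex ante solvency guarantees for one-period parametric models appear in \cite{gt}. Large-deviation optimality of relative-entropy formulations was proved in \cite{vek}, and other speeds were treated for finite alphabets in \cite{bvp}. Smoothing relative entropy over a weak neighbourhood is an idea of Zeitouni and Gutman \cite{zg}. Liu, Van Parys and Lam \cite{lvl} use it on compact sample spaces and prove near-optimality among upper semicontinuous predictors. In testing, Ram and Ramdas \cite{rr} and Degenne and Serr\'e \cite{ds} show that the smallest relative entropy to a composite null is the optimal rate under semicontinuity, but not in general. For the mean of a bounded variable, the usual logarithmic penalty in relative-entropy confidence bounds can be removed \cite{ming}.

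Our first-order results carry these ideas over to the ruin problem. Our second-order results use mixtures over dual variables, which come from universal portfolios \cite{cover,bk} and are used in \cite{hpz} following \cite{ajg}. They also use the averaging argument behind the redundancy bounds of Rissanen \cite{rissanen} and Clarke and Barron \cite{cb}. The standard mixture is in general too wasteful by a factor $\sqrt n$, and the main new step is to recover that factor.

The paper is organized as follows. Section~\ref{sec:formulation} fixes the setting. Section~\ref{sec:first} treats an arbitrary class $\cP$ and any tolerance $\delta\to0$. Theorem~\ref{thm:first} gives a rule that is safe for every $n$ and attains the upper semicontinuous envelope of the profile, together with a lower bound for all rules. An example shows that the profile itself need not be attainable.

Section~\ref{sec:second} treats the two-level envelope of \cite{hpz}. Theorem~\ref{thm:second} identifies the optimal buffer up to a bounded term on a dense set of laws. It is the rule of \cite{hpz} run at tolerance $\delta/\sqrt n$, or at $\delta/n$ when the least favourable adjustment coefficient is the smallest one the class allows. Three analytic lemmas are proved in Appendix~\ref{app:dual}.

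\subsection*{Notation}

We write $\Prob_P$ and $\E_P$ when the increments have law $P$, $D(Q\|P)$ for relative entropy, and $P_n$ for the empirical law of $X_1,\dots,X_n$. The L\'evy metric $d$ metrizes weak convergence. It is dominated by the uniform distance between distribution functions, and hence by total variation. Semicontinuity refers to $d$. The symbols $K$ and $\kappa$ denote positive constants that do not depend on $n$ and may change from line to line. A sequence is $O_Q(r_n)$ if its ratio to $r_n$ is bounded in $\Prob_Q$-probability.

\section{Problem formulation}\label{sec:formulation}

\paragraph{Ruin model.} Put $\gamma(P)=\sup\{\theta\ge0:\E_Pe^{\theta X}\le1\}$. A \emph{model class} is any nonempty set $\cP$ of laws on $\R$ with $\gamma(P)>0$. If $\gamma(P)=\infty$, then $M=0$, and we read $1/\gamma(P)$ as $0$. No Cram\'er condition is imposed.

\paragraph{Observation model.} The decision maker sees i.i.d.\ increments $X_1,\dots,X_n$, independent of $M$. A \emph{rule} is any measurable function $C_n$ of the sample with values in $[0,\infty]$. In particular, a rule may be based on any statistic.

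\paragraph{Objective.} Write $\delta=e^{-\ell}$. A rule is \emph{safe at level $\delta$} if
\[
 \sup_{P\in\cP}\Prob_P\{M>C_n\}\le\delta .
\]
Given $\ell_n\to\infty$, a sequence of rules is \emph{asymptotically safe} if
\[
 \limsup_{n\to\infty}\ell_n^{-1}\log\Prob_P\{M>C_n\}\le-1\qquad\text{for each }P\in\cP .
\]
For $\ell_n=cn$, this weaker notion is the one used in \cite{hpz}. Our lower bounds rely on the following classical converse to \eqref{eq:lundberg}.

\begin{lemma}[Lower bounds on the ruin probability]\label{lem:ruin}
Let $\gamma=\gamma(P)\in(0,\infty)$. Then $x^{-1}\log\Prob_P\{M>x\}\to-\gamma$ as $x\to\infty$. If $\E_Pe^{\theta X}<\infty$ for some $\theta>\gamma$, then $\Prob_P\{M>x\}\ge\kappa e^{-\gamma x}$ for all $x\ge0$.
\end{lemma}

\begin{proof}
Under the moment condition, $e^{\gamma x}P(\dd x)$ is a probability law with positive mean and finite variance. Let $\widetilde\E$ refer to this law and let $R_x$ be the overshoot of the walk over $x$. A change of measure gives $\Prob_P\{M>x\}=e^{-\gamma x}\widetilde\E e^{-\gamma R_x}$. Lorden's inequality $\widetilde\E R_x\le\widetilde\E X_+^2/\widetilde\E X$ \cite{lorden} and Jensen's inequality prove the second claim.

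For the first, fix $\theta>\gamma$. For large $L$ we have $\E_Pe^{\theta\min(X,L)}>1$, so $\min(X,L)$ has adjustment coefficient in $[\gamma,\theta)$. Truncation decreases $M$, so the second claim gives $\Prob_P\{M>x\}\ge\kappa e^{-\theta x}$. Combine this with \eqref{eq:lundberg} and let $\theta\downarrow\gamma$.
\end{proof}

\section{The profile is optimal among all rules}\label{sec:first}

To cover all speeds at once, we measure capital in units of $\ell$. For $c\in[0,\infty]$ define
\[
 g(c,Q)=\sup_{P\in\cP}\frac{(1-D(Q\|P)/c)_+}{\gamma(P)},\qquad
 \bar g(c,Q)=\inf_{\varepsilon>0}\ \sup_{d(Q',Q)<\varepsilon}g(c,Q'),
\]
with $0/0=0$ and $\infty/\infty=\infty$ in the ratio $D/c$. Thus $g=f^*/c$ for $0<c<\infty$, and $g(0,Q)=1/\gamma(Q)$ for $Q\in\cP$. The function $\bar g(c,\cdot)$ is the least upper semicontinuous majorant of $g(c,\cdot)$.

Given $n\ge1$ and $\ell>0$, set
\[
 m=\min\{\lceil\sqrt\ell\,\rceil,n\}+1,\qquad \ell'=\ell+m\log m,\qquad c'=\frac{\ell'}{(1-1/m)n},
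\]
and define the \emph{smoothed rule}
\[
 \widehat C_{n,\ell}=\ell'\sup\{g(c',Q):d(Q,P_n)<3/m\}.
\]
It is lower semicontinuous in the sample, hence measurable.

\begin{theorem}[First-order optimality for every class]\label{thm:first}
Let $\cP$ be any model class.
\begin{enumerate}
\item[(i)] For all $n\ge1$ and $\ell>0$, the rule $\widehat C_{n,\ell}$ is safe at level $e^{-\ell}$.
\end{enumerate}
Let $\ell_n\to\infty$ with $\ell_n/n\to c\in[0,\infty]$, and let $Q$ be any law on $\R$.
\begin{enumerate}
\item[(ii)] $\Prob_Q$-almost surely, $\limsup_n\widehat C_{n,\ell_n}/\ell_n\le\bar g(c,Q)$.
\item[(iii)] Every asymptotically safe sequence satisfies $\Prob_Q\{C_n\le t\ell_n\}\to0$ for all $t<g(c,Q)$.
\end{enumerate}
\end{theorem}

Safety comes from a form of Sanov's upper bound whose constant depends neither on $P$ nor on $n$. It is an analogue, for cells determined by the data, of the multinomial bound in \cite{agrawal}.

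\begin{lemma}[Distribution-free Sanov bound]\label{lem:sanov}
Let $P$ be any law on $\R$ and $2\le m\le n+1$. One can construct, together with a sample from $P$, a random law $Q$ and a random variable $S$ such that
\[
 d(Q,P_n)\le2/m,\qquad nD(Q\|P)\le S,\qquad \E e^{(1-1/m)S}\le m^m .
\]
\end{lemma}

\begin{proof}
Write $X_i=F_P^{-1}(U_i)$, where $F_P^{-1}$ is the quantile function and the $U_i$ are independent and uniform. Put $N=n+1$, $U_{(0)}=0$ and $U_{(N)}=1$. Choose integers $0=k_0<\dots<k_m=N$ with $n_j=k_j-k_{j-1}\le2N/m$. The lengths $V_j$ of the cells $[U_{(k_{j-1})},U_{(k_j)})$ have the Dirichlet$(n_1,\dots,n_m)$ law. Let $\widetilde Q$ spread mass $n_j/N$ uniformly over the $j$th cell, and let $Q$ be its image under $F_P^{-1}$.

On the $j$th cell, the distribution function of $\widetilde Q$ and the empirical distribution function of the $U_i$ both lie in $[k_{j-1}/N,k_j/N]$. Evaluating them at $F_P(x)$ gives $d(Q,P_n)\le2/m$. The data-processing inequality gives
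\[
 ND(Q\|P)\le S:=\sum_{j=1}^m n_j\log\frac{n_j}{NV_j}.
\]
For $0\le\theta<1$ and $r=1-\theta$, the Dirichlet integral yields
\[
 \E e^{\theta S}=\frac{\Gamma(N)}{\Gamma(rN)}\prod_{j=1}^m\Big(\frac{n_j}N\Big)^{\theta n_j}\frac{\Gamma(rn_j)}{\Gamma(n_j)} .
\]
The function $\chi(x)=\log x-\Gamma'(x)/\Gamma(x)$ satisfies the standard bounds $0<\chi(x)<1/x$. Hence
\[
 \frac{\dd}{\dd\theta}\log\E e^{\theta S}=\sum_{j=1}^m n_j\{\chi(rn_j)-\chi(rN)\}\le\frac m{1-\theta}.
\]
Integrate from $0$ to $1-1/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
\emph{Safety.} Let $P\in\cP$ with $\gamma(P)<\infty$. The law $Q$ of Lemma~\ref{lem:sanov} is admissible in the definition of the rule, so $\gamma(P)\widehat C_{n,\ell}\ge\ell'-(1-1/m)S$. By independence and \eqref{eq:lundberg},
\[
 \Prob_P\{M>\widehat C_{n,\ell}\}\le\E_Pe^{-\gamma(P)\widehat C_{n,\ell}}\le e^{-\ell'}m^m=e^{-\ell}.
\]

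\emph{Upper bound.} Along the sequence, $m\to\infty$, $\ell'/\ell_n\to1$, $c'\to c$, and almost surely $d(P_n,Q)\to0$. It therefore suffices to show that, for every law $Q'$,
\[
 g(c',Q')\le\sup\{g(c,Q''):d(Q'',Q')\le\varepsilon\},
\]
where $\varepsilon$ depends only on $(c,c')$ and tends to $0$ as $c'\to c$.

If $c'\le c$, monotonicity allows $\varepsilon=0$. If $0<c<c'$, take $\varepsilon=1-c/c'$ and, for $P\in\cP$, put $Q''=(1-\varepsilon)Q'+\varepsilon P$. Convexity gives $D(Q''\|P)/c\le D(Q'\|P)/c'$, as required. If $c=0$, every $P$ that contributes to $g(c',Q')$ has $D(Q'\|P)<c'$, so $d(P,Q')\le\sqrt{c'}$ by Pinsker's inequality. Its contribution is at most $1/\gamma(P)=g(0,P)$.

\emph{Lower bound.} We use the change of measure from Stein's lemma. We may assume $t>0$. Choose $P\in\cP$ and $\varepsilon>0$ such that $r=D(Q\|P)/c$ satisfies $r+\varepsilon+\gamma(P)t<1$. Put $\Lambda_n=\sum_{i\le n}\log(\dd Q/\dd P)(X_i)$. Then $\Lambda_n/\ell_n\to r$ almost surely under $Q$. (If $c=0$, then $Q=P$ and $\Lambda_n=0$.) Moreover,
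\[
 \Prob_P\{M>C_n\}\ge\Prob_P\{M>t\ell_n\}\,e^{-(r+\varepsilon)\ell_n}\,
 \Prob_Q\{C_n\le t\ell_n,\ \Lambda_n\le(r+\varepsilon)\ell_n\}.
\]
By asymptotic safety and Lemma~\ref{lem:ruin}, the last factor tends to $0$. Hence so does $\Prob_Q\{C_n\le t\ell_n\}$.
\end{proof}

The theorem characterizes the attainable upper semicontinuous profiles. Such a function $u$ is the asymptotic upper bound, in probability under every $Q$, of $C_n/\ell_n$ for some asymptotically safe sequence if and only if $u\ge g(c,\cdot)$. The smoothed rule achieves all such bounds simultaneously.

At each $Q$ where $g(c,\cdot)$ is upper semicontinuous, the smoothed rule is therefore optimal to first order among all rules. For $0<c<\infty$, this is so at every $Q$ if $\cP$ is weakly compact and $\gamma$ is lower semicontinuous on it, because $D$ is jointly lower semicontinuous. It is also so at every law of the two-level envelope, by Lemma~\ref{lem:dual}(i) below. In general, however, $\bar g$ cannot be replaced by $g$.

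\begin{proposition}[The profile need not be attainable]\label{prop:baire}
There is a model class $\cP$ for which no sequence of rules satisfies $C_n/n\to f^*(1,Q)$ in $\Prob_Q$-probability for all $Q\in\cP$.
\end{proposition}

\begin{proof}
Let $\mathcal A_p$ be the set of laws on $\{1,-1,-2,\dots\}$ with mass $p<1/2$ at $1$. On this set, $\log\frac{1-p}p\le\gamma\le\log\frac1p$. Let $\cP$ consist of $\mathcal A_{1/5}$ and the finitely supported members of $\mathcal A_{1/3}$, so that $f^*(1,\cdot)<2$.

Take $Q\in\mathcal A_{1/5}$. If its support is infinite, only laws in $\mathcal A_{1/5}$ contribute, and $f^*(1,Q)\le1/\log4<0.73$. If its support is finite, let $P\in\mathcal A_{1/3}$ have the same conditional law on the negative integers. Then $D(Q\|P)=\frac15\log\frac35+\frac45\log\frac65<0.05$, so $f^*(1,Q)>0.95/\log3>0.86$.

Both kinds of laws are dense in $\mathcal A_{1/5}$, which is complete in total variation. So $f^*(1,\cdot)$ has no point of continuity on this space. A sequence as in the statement would make it the pointwise limit of the continuous functions $Q\mapsto\E_Q\min\{C_n/n,2\}$, contradicting Baire's theorem.
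\end{proof}

\section{The two-level envelope needs a logarithmic correction}\label{sec:second}

From now on fix $c>0$, $0<a<b$ and $B>1$. Let $\delta=e^{-cn}$, and take the class of \cite[Section~6.2]{hpz},
\[
 \cP=\{P:\E_Pe^{aX}\le1,\ \E_Pe^{bX}\le B\}.
\]
Write $\gamma_b(P)=\min\{\gamma(P),b\}$.

\subsection{The dual profile and the main result}

We use the dual of \cite{hpz} with one variable fewer. For $y\in[a,b)$ and $z=(\beta,\eta)$, put
\[
 h_y(x)=(e^{bx}-B,\ 1-e^{yx}),\qquad s_{z,y}=1+z\cdot h_y,\qquad
 Z_y=\{z\in\R_+^2:s_{z,y}\ge0\text{ on }\R\}.
\]
The set $Z_y$ is closed and convex and contains $0$. Evaluating at $x=0$ and $x=1$ shows that it is bounded uniformly in $y$. Its interior $Z_y^\circ$ consists of the points with $\beta,\eta>0$ and $\inf_xs_{z,y}(x)>0$, and it contains the small multiples of every positive vector. We have
\begin{equation}\label{eq:mean}
 \E_Ps_{z,y}(X)\le1\qquad\text{if }z\in Z_y,\ P\in\cP\text{ and }\gamma(P)\le y,
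\end{equation}
because then $\E_Pe^{yX}\ge1$. Define
\[
 H(Q,y)=\sup_{z\in Z_y^\circ}\int\log s_{z,y}\,\dd Q,\qquad
 \phi(Q,y)=\frac{c-H(Q,y)}y,
\]
and $F(Q)=\max\{c/b,\ \sup_{a\le y<b}\phi(Q,y)\}$. Note that $H\ge0$. Primes on $\phi$ denote derivatives in $y$, and $\phi_n=\phi(P_n,\cdot)$.

\begin{definition}[The class $\cP^+$]\label{def:plus}
Let $\cP^+$ be the set of laws $Q$ with $\gamma(Q)>a$, $\E_Qe^{bX}<B$, and
\begin{equation}\label{eq:spread}
 \int(x-x_0)^{-2}\,Q(\dd x)=\infty
\end{equation}
for every $x_0\in\R$. If $\E_Qe^{bX}\le B-b/a$, we require \eqref{eq:spread} only for $x_0>0$.
\end{definition}

Condition \eqref{eq:spread} holds if $Q$ dominates a multiple of Lebesgue measure near $x_0$. So, subject to the moment conditions, $\cP^+$ covers Gaussian laws, differences of exponentials, and claims with a positive continuous density on $(0,\infty)$ minus a fixed premium.

\begin{lemma}[Dual form of the profile]\label{lem:dual}
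\leavevmode
\begin{enumerate}
\item[(i)] $F$ is upper semicontinuous, and $f^*(c,\cdot)\le F$ with equality on $\cP$.
\item[(ii)] If $\gamma(Q)>a$ and $\E_Qe^{bX}<B$, then $F(Q)=\sup_{a\le y<\gamma_b(Q)}\phi(Q,y)>c/\gamma_b(Q)$.
\item[(iii)] If $Q\in\cP^+$ and $a\le y<\gamma_b(Q)$, then $H(Q,y)$ is attained at a unique $z=z(Q,y)\in Z_y^\circ$. The measure $\dd P=\dd Q/s_{z,y}$ is a law in $\cP$ with $\E_Ph_y(X)=0$ and $\gamma(P)=y$.
\end{enumerate}
\end{lemma}

For $Q\in\cP^+$, part (ii) lets us fix $\bar y$ with $c/F(Q)<\bar y<\gamma_b(Q)$. Put $Y=[a,\bar y]$. For every law $Q'$ and every $y\ge\bar y$ we have $\phi(Q',y)\le c/\bar y<F(Q)$, so only $y\in Y$ matters near $Q$. Finally, set
\[
 v_{z,y}(x)=\log s_{z,y}(x)-y\,\partial_y\log s_{z,y}(x)-c
 =\log s_{z,y}(x)+\frac{\eta yxe^{yx}}{s_{z,y}(x)}-c .
\]

\begin{lemma}[Stability]\label{lem:stable}
Let $Q\in\cP^+$. Then $z(Q,\cdot)$ and $\phi(Q,\cdot)$ are smooth on $Y$. For some $\rho>0$, the following holds on $\mathcal T=\{(z,y):y\in Y,\ |z-z(Q,y)|\le\rho\}$.
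\begin{enumerate}
\item[(i)] We have $z\in Z_y^\circ$ and $\kappa\le s_{z,y}(x)/(1+e^{bx})\le K$. Each derivative of $\log s_{z,y}(x)$ in $(z,y)$ of positive order is bounded, uniformly in $x$.
\item[(ii)] Let $Q_j\to Q$ weakly with $\sup_j\E_{Q_j}e^{bX}<\infty$. For large $j$, the Hessian of $z\mapsto\int\log s_{z,y}\,\dd Q_j$ is at most $-\kappa I$, and $H(Q_j,y)$ has a unique maximizer $z(Q_j,y)$. Moreover, $z(Q_j,\cdot)\to z(Q,\cdot)$ uniformly, $\phi(Q_j,\cdot)\to\phi(Q,\cdot)$ in $C^2(Y)$, and
\begin{equation}\label{eq:slope}
 y^2\phi'(Q_j,y)=\int v_{z(Q_j,y),y}\,\dd Q_j .
\end{equation}
\end{enumerate}
\end{lemma}

Part (ii) applies to $Q_j=Q$ and, $\Prob_Q$-almost surely, to the empirical laws.

\begin{definition}[Nondegenerate laws]\label{def:nondeg}
A law $Q\in\cP^+$ is nondegenerate if $\phi(Q,\cdot)$ has a unique maximizer $y^*$ and one of the following holds: $y^*>a$ and $\phi''(Q,y^*)<0$, in which case we set $k=1$; or $y^*=a$ and $\phi'(Q,a)<0$, in which case we set $k=2$.
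\end{definition}

The law $P$ of Lemma~\ref{lem:dual}(iii) at $y^*$ attains the supremum in \eqref{eq:fstar}. The number $k$ counts the constraints defining $\cP$ that this law meets with equality.

\begin{lemma}[Density]\label{lem:dense}
The nondegenerate laws that satisfy \eqref{eq:spread} for all $x_0\in\R$ are dense in $\cP$ in total variation.
\end{lemma}

The optimal buffer turns out to be
\begin{equation}\label{eq:T}
 T_n=\max\Big\{\sup_{a\le y<b}\Big(n\phi_n(y)+\frac{\log n}{2y}\Big),\ \ n\phi_n(a)+\frac{\log n}a\Big\}.
\end{equation}
Under $Q\in\cP^+$, Lemma~\ref{lem:dual} shows that the first entry eventually equals $nf^*(c+\frac{\log n}{2n},P_n)$. This is the rule of \cite{hpz} at tolerance $\delta/\sqrt n$.

\begin{theorem}[The optimal buffer up to a constant]\label{thm:second}
Let $C_n^\circ$ be the rule \eqref{eq:rule} below.
\begin{enumerate}
\item[(i)] For every $n\ge1$, $C_n^\circ$ is safe at level $e^{-cn}$.
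\item[(ii)] For every $Q\in\cP^+$ there is a constant $K$ such that, $\Prob_Q$-almost surely, $C_n^\circ\le T_n+K$ for all large $n$.
\item[(iii)] If $Q$ is nondegenerate, then
\[
 T_n=nf^*(c,P_n)+\frac k{2y^*}\log n+O_Q(1).
\]
\item[(iv)] Let $U\subset\cP$ be nonempty and relatively open in total variation. There are a law $P\in\cP$ and a probability measure $\pi$ on the nondegenerate laws in $U$ such that every sequence of rules with $\Prob_P\{M>C_n\}=O(e^{-cn})$ satisfies
\[
 \lim_{t\to\infty}\ \limsup_{n\to\infty}\int\Prob_Q\{C_n<T_n-t\}\,\pi(\dd Q)=0 .
\]
\end{enumerate}
\end{theorem}

By (ii), (iv) and Fatou's lemma, no safe rule saves a diverging amount of capital over $C_n^\circ$ throughout any open set of laws.

\begin{corollary}[The uncorrected rule misses the tolerance]\label{cor:miss}
There is $P\in\cP$ such that $\Prob_P\{M>nf^*(c,P_n)\}\ge\kappa\sqrt n\,e^{-cn}$ for all large $n$.
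\end{corollary}

We first explain heuristically where the coefficient comes from. Averaging $\prod_is_{z,y}(X_i)$ over the two-dimensional set $Z_y$ loses a factor $n$ against its maximum. But $y$ determines the buffer only when it nearly maximizes $\phi_n$. For $y>a$, \eqref{eq:slope} then forces the sample mean of $v_{z,y}$ to be of order $n^{-1/2}$. For a fixed $P$, this confines $z$ to a strip of width $n^{-1/2}$ around a curve, so only a factor $\sqrt n$ should be lost. The curve depends on the unknown $P$. The construction below lets the data locate it.

\subsection{A localized mixture rule}

Let $v^n_{z,y}(x)$ equal $v_{z,y}(x)$ for $x\le n^{1/4}$ and $-c$ otherwise. Let $Z_{y,n}$ be the set of $z\in Z_y^\circ$ with $\sup_x|v^n_{z,y}(x)|\le\sqrt n$. Writing $|Z_y|$ for area, define
\begin{align*}
 A(y)&=\frac1{|Z_y|}\int_{Z_y}\prod_{i=1}^ns_{z,y}(X_i)\,\dd z,\\
 \widetilde A(y)&=\frac{c\sqrt n}{4|Z_y|}\int_{Z_{y,n}}\ \min_{\sigma=\pm1}\ \prod_{i=1}^ns_{z,y}(X_i)\Big(1+\frac{\sigma v^n_{z,y}(X_i)}{\sqrt n}\Big)\,\dd z .
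\end{align*}
Put $W(y)=(1+A(y)+\widetilde A(y))/3$ for $y<b$, and $W(b)=1$. With $y_j=a+j(b-a)/n$, the rule is
\begin{equation}\label{eq:rule}
 C_n^\circ=\max_{1\le j\le n}\frac{(cn-\log W(y_j))_+}{y_{j-1}} .
\end{equation}
The next lemma shows that the factor $\sqrt n$ in $\widetilde A$ is affordable under every relevant law.

\begin{lemma}[Localization]\label{lem:local}
If $P\in\cP$ and $\gamma(P)\le y<b$, then $\E_P\widetilde A(y)\le1$.
\end{lemma}

\begin{proof}
Writing $s=s_{z,y}(X)$, define on $Z_y$
\[
 \Psi(z)=\E_P\big((s\log s+\eta yXe^{yX})\one_{\{X\le n^{1/4}\}}\big)-c\,\E_Ps .
\]
This function is finite, continuous and convex, and $\Psi(0)=-c$. On $Z_y^\circ$ it equals $\E_P(s\,v^n_{z,y}(X))$. For $z\in Z_{y,n}$, the factors in $\widetilde A$ are nonnegative and independent. By \eqref{eq:mean}, each has mean at most $1+\sigma\Psi(z)/\sqrt n$. The minimum of the two products therefore has mean at most $e^{-\sqrt n|\Psi(z)|}$.

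Consider a ray $\{rz_1:0\le r\le1\}$ in $Z_y$. Let $r_0$ be the zero of $r\mapsto\Psi(rz_1)$, or $r_0=1$ if there is none. Convexity gives $\Psi(rz_1)\le-c(r_0-r)/r_0$ for $r\le r_0$ and $\Psi(rz_1)\ge c(r-r_0)/r_0$ for $r>r_0$. Thus $|\Psi(rz_1)|\ge c|r-r_0|$, and
\[
 \int_0^1e^{-\sqrt n|\Psi(rz_1)|}\,r\,\dd r\le\frac2{c\sqrt n}=\frac4{c\sqrt n}\int_0^1r\,\dd r .
\]
Integration in polar coordinates about $0$ gives $\int_{Z_y}e^{-\sqrt n|\Psi|}\,\dd z\le4|Z_y|/(c\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}(i)]
Let $P\in\cP$ with $\gamma(P)<\infty$, and choose $j$ with $y_{j-1}\le\gamma_b(P)\le y_j$. Then $\E_PW(y_j)\le1$. This is trivial for $j=n$, and otherwise follows from \eqref{eq:mean} and Lemma~\ref{lem:local}. Since $\gamma(P)C_n^\circ\ge cn-\log W(y_j)$, inequality \eqref{eq:lundberg} gives $\Prob_P\{M>C_n^\circ\}\le e^{-cn}\E_PW(y_j)\le e^{-cn}$.
\end{proof}

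\begin{proof}[Proof of Theorem~\ref{thm:second}(ii)]
All estimates hold almost surely for large $n$, uniformly in $y$. As $W\ge1/3$, replacing $y_{j-1}$ by $y_j$ in the denominator of \eqref{eq:rule} changes the rule by at most $K$. Also $T_n/n\to F(Q)>0$ by Lemma~\ref{lem:stable}. So it suffices to prove
\begin{equation}\label{eq:goal}
 w(y):=\frac{cn-\log W(y)}y\le T_n+K,\qquad a\le y\le b .
\end{equation}
Fix $\tilde y\in(c/F(Q),\bar y)$. For $y\ge\tilde y$, the bound $W\ge1/3$ already gives \eqref{eq:goal}. Let $y<\tilde y$.

\emph{Size of the mixtures.} Consider $z$ in the disc of radius $n^{-1/2}$ about $z(P_n,y)$. Then $(z,y)\in\mathcal T$. The gradient of $\sum_i\log s_{z,y}(X_i)$ vanishes at the centre, so Lemma~\ref{lem:stable}(i) and \eqref{eq:slope} give
\[
 \sum_i\log s_{z,y}(X_i)\ge nH(P_n,y)-K,\qquad
 \Big|\sum_iv_{z,y}(X_i)\Big|\le ny^2|\phi_n'(y)|+K\sqrt n .
\]
We also have $|v_{z,y}(x)|\le K(1+x_+)$. Hence $|v^n_{z,y}|\le\sqrt n/2$, so that $z\in Z_{y,n}$, and $\sum_iv_{z,y}(X_i)^2\le Kn$. The truncation is inactive on the sample, because $\max_{i\le n}X_i\le n^{1/4}$ eventually. Using $\log(1+u)\ge u-u^2$ for $|u|\le1/2$ and integrating over the disc, we obtain
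\begin{align*}
 \log A(y)&\ge nH(P_n,y)-\log n-K,\\
 \log\widetilde A(y)&\ge nH(P_n,y)-\tfrac12\log n-\sqrt n\,y^2|\phi_n'(y)|-K .
\end{align*}
Consequently
\begin{equation}\label{eq:two}
 w(y)\le n\phi_n(y)+\min\Big\{\frac{\log n}y,\ \frac{\log n}{2y}+\sqrt n\,y|\phi_n'(y)|\Big\}+K .
\end{equation}

\emph{Absorbing the slope.} Put $y'=y+\operatorname{sign}(\phi_n'(y))\,y/\sqrt n$, so that $y'<\bar y$. Recall that $|\phi_n''|\le K$ on $Y$. If $y'\ge a$, Taylor's formula gives $n\phi_n(y')\ge n\phi_n(y)+\sqrt n\,y|\phi_n'(y)|-K$. The second entry in \eqref{eq:two} then yields
\[
 w(y)\le n\phi_n(y')+\frac{\log n}{2y'}+K\le T_n+K .
\]
If $y'<a$, then $\phi_n'(y)<0$ and $y-a\le b/\sqrt n$, so $n\phi_n(a)\ge n\phi_n(y)-K$. The first entry in \eqref{eq:two} yields $w(y)\le n\phi_n(a)+a^{-1}\log n+K\le T_n+K$.
\end{proof}

\begin{remark}[Laws outside $\cP^+$]\label{rem:all}
Shrink $Z_y$ by the factor $1/(n+1)$ towards a maximizer of $\prod_is_{z,y}(X_i)$, as in \cite{bk}. On the shrunken set each factor is at least $n/(n+1)$ times its value at the maximizer. Hence $A(y)\ge e^{nH(P_n,y)-1}(n+1)^{-2}$, and on every sample
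\[
 C_n^\circ\le nF(P_n)+\frac2a\log(n+1)+K .
\]
By Lemma~\ref{lem:dual}(i) and Theorem~\ref{thm:first}(iii), the rule $C_n^\circ$ is thus optimal to first order under every $Q\in\cP$.
\end{remark}

\subsection{The correction cannot be reduced}

\begin{proof}[Proof of Theorem~\ref{thm:second}(iii)]
Almost surely $P_n\in\cP$ eventually, so $f^*(c,P_n)=\max_Y\phi_n$ for large $n$. We show that
\begin{equation}\label{eq:expansion}
 nf^*(c,P_n)=n\phi_n(y^*)+O_Q(1),\qquad T_n=n\phi_n(y^*)+\frac{k\log n}{2y^*}+O_Q(1).
\end{equation}
Both $\phi_n$ and $y\mapsto\phi_n(y)+\log n/(2ny)$ converge to $\phi(Q,\cdot)$ in $C^2(Y)$. If $k=2$, both are eventually maximal at $a$, and \eqref{eq:expansion} follows.

Let $k=1$ and $z^*=z(Q,y^*)$. The gradient of $\int\log s_{z,y^*}\,\dd P_n$ at $z^*$ is an average of bounded centred vectors. By the Hessian bound, $z(P_n,y^*)-z^*=O_Q(n^{-1/2})$. By \eqref{eq:slope}, $v_{z^*,y^*}(X)$ is centred under $Q$, and it has finite variance. A second use of \eqref{eq:slope} gives $\phi_n'(y^*)=O_Q(n^{-1/2})$.

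Both functions above thus have slope $O_Q(n^{-1/2})$ at $y^*$. They have second derivative at most $-\kappa$ on a fixed neighbourhood of $y^*$, which eventually contains their maximizers. So their maxima exceed their values at $y^*$ by $O_Q(1/n)$. The second entry in \eqref{eq:T} is eventually the smaller one, and \eqref{eq:expansion} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}(iv) and Corollary~\ref{cor:miss}]
Choose $Q\in U$ as in Lemma~\ref{lem:dense}. Put $z^*=z(Q,y^*)$, drop the index $y^*$ from $s$, $h$ and $v$, and let $\dd P=\dd Q/s_{z^*}$.

\emph{A $k$-dimensional family with the same least favourable law.} For $|z-z^*|\le\rho$, let $\dd Q_z=s_z\,\dd P$. This is a probability law, because $\E_Ph(X)=0$. As $z\to z^*$, the density $\dd Q_z/\dd Q$ tends to $1$ uniformly. Hence $Q_z\in U\cap\cP^+$ for $z$ near $z^*$, and $\phi(Q_z,\cdot)\to\phi(Q,\cdot)$ in $C^2(Y)$. Since $\int h/s_z\,\dd Q_z=0$, we have $z(Q_z,y^*)=z$.

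If $k=2$, let $\Sigma$ be a small closed disc about $z^*$. If $k=1$, note that \eqref{eq:slope} gives
\[
 (y^*)^2\phi'(Q_z,y^*)=\Psi_0(z):=\E_P\big(s_z(X)v_z(X)\big).
\]
The function $\Psi_0$ is smooth near $z^*$ by Lemma~\ref{lem:stable}(i). It is convex on the segment from $0$ to $z^*$, with $\Psi_0(0)=-c$ and $\Psi_0(z^*)=0$. So $\nabla\Psi_0(z^*)\ne0$, and $\{\Psi_0=0\}$ is a smooth curve near $z^*$. Let $\Sigma$ be a short closed arc of it through $z^*$.

In both cases, if $\Sigma$ is small enough, each $Q_z$ with $z\in\Sigma$ is nondegenerate with the same $y^*$ and $k$. Let $\pi$ be normalized area or length on $\Sigma$, and identify $z$ with $Q_z$.

\emph{The cost of the family.} Put $L_n(z)=\prod_is_z(X_i)$ and $\bar L_n=\int L_n\,\dd\pi$. Then $\bar L_n$ is the likelihood ratio of the sample under $\bar\Prob=\int\Prob_{Q_z}\,\pi(\dd z)$ against $\Prob_P$.

Fix $z\in\Sigma$ and sample from $Q_z$. On the disc of radius $\rho$ about $z^*$, the Hessian of $\log L_n$ is at most $-\kappa\sum_ih(X_i)h(X_i)^{\top}/(1+e^{bX_i})^2$. By the law of large numbers it is eventually at most $-\kappa nI$. The score $\xi_n=n^{-1/2}\nabla\log L_n(z)$ is $O_{Q_z}(1)$. Taylor's formula gives
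\[
 \log L_n(z')\le\log L_n(z)+K|\xi_n|^2-\kappa n|z'-z|^2,\qquad z'\in\Sigma .
\]
Integrating over $z'$, we find
\[
 \log\bar L_n\le\log L_n(z)-\tfrac k2\log n+O_{Q_z}(1).
\]
On the other hand, \eqref{eq:expansion} for $Q_z$ and the inequality $nH(P_n,y^*)\ge\log L_n(z)$ give
\[
 y^*T_n\le cn-\log L_n(z)+\tfrac k2\log n+O_{Q_z}(1).
\]
Hence $\Delta_n=y^*T_n+\log\bar L_n-cn$ is bounded above in probability under each $Q_z$. By the reverse Fatou lemma and dominated convergence, the same holds under $\bar\Prob$.

\emph{Change of measure.} Since $\gamma(P)=y^*<b$, Lemma~\ref{lem:ruin} gives, for every rule,
\begin{equation}\label{eq:master}
 \Prob_P\{M>C_n\}\ge\kappa\,\E_Pe^{-y^*C_n}
 =\kappa\,\bar\E\frac{e^{-y^*C_n}}{\bar L_n}
 =\kappa e^{-cn}\,\bar\E e^{y^*(T_n-C_n)-\Delta_n}.
\end{equation}
If the left side is $O(e^{-cn})$, Markov's inequality yields
\[
 \bar\Prob\{C_n<T_n-t\}\le Ke^{-y^*t/2}+\bar\Prob\{\Delta_n>y^*t/2\}.
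\]
This proves (iv).

For $C_n=nf^*(c,P_n)$, apply (iii) to each $Q_z$. For suitable $K$ and all large $n$, the last exponent in \eqref{eq:master} is then at least $\frac k2\log n-K$ with $\bar\Prob$-probability at least $1/2$. The ruin probability is therefore at least $\kappa n^{k/2}e^{-cn}$, which proves the corollary.
\end{proof}

\section{Conclusion}

The profile of Henkes, van Parys and Zwart is a lower bound for every asymptotically safe rule. Its upper semicontinuous envelope is attained with an exact finite-sample guarantee, for every model class and at every speed of the tolerance. In the two-level envelope, the exact guarantee costs a logarithmic amount of extra capital, and a localized mixture pays this cost up to a constant.

The second-order upper bound is proved on $\cP^+$ and for $\delta=e^{-cn}$. For the other laws of the class, such as those with bounded support, the dual optimum may lie on the boundary of $Z_y$. There we prove only the bound of Remark~\ref{rem:all} and do not determine the coefficient of $\log n$.

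\appendix

\section{Proofs of the lemmas on the dual profile}\label{app:dual}

Write $\mu_y=\E_Qe^{yX}$ and $G_Q(z,y)=\int\log s_{z,y}\,\dd Q$. Fix a Gaussian law $R$ with positive variance and $\E_Re^{bX}<1$.

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
\emph{Part (iii).} The function $G_Q(\cdot,y)$ is concave on the compact set $Z_y$. It is upper semicontinuous by Fatou's lemma, since $\log s_{z,y}(x)\le K(1+x_+)$. So it has a maximizer $z=(\beta,\eta)\in Z_y$.

As $0<y<\gamma(Q)$ and $Q$ is not a point mass, $\mu_y<1$. The derivative of $G_Q$ at $0$ in a positive direction $(\beta',\eta')$ is $\eta'(1-\mu_y)-\beta'(B-\mu_b)$, which is positive when $\beta'/\eta'$ is small. The maximum is therefore positive, and Jensen's inequality gives
\begin{equation}\label{eq:ratio}
 \eta(1-\mu_y)>\beta(B-\mu_b).
\end{equation}
Thus $\eta>0$, and nonnegativity of $s=s_{z,y}$ forces $\beta>0$. The function $s$ attains its infimum at the point $x_0$ with $e^{(b-y)x_0}=\eta y/(\beta b)$. If $\mu_b\le B-b/a$, then \eqref{eq:ratio} shows that $x_0>0$. In either case \eqref{eq:spread} holds at $x_0$.

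Suppose $s(x_0)=0$. Then $s(x)\le K(x-x_0)^2$ near $x_0$, so $\int s^{-1}\,\dd Q=\infty$. By monotone convergence, the right derivative of $\varepsilon\mapsto G_Q((1-\varepsilon)z,y)$ at $0$ is $\int(s^{-1}-1)\,\dd Q=\infty$. This contradicts maximality. Hence $z\in Z_y^\circ$.

On $Z_y^\circ$ the vector $h_y/s_{z,y}$ is bounded in $x$, locally uniformly in $z$. The Hessian of $G_Q$ in $z$ is therefore $-\int h_yh_y^\top s_{z,y}^{-2}\,\dd Q$. It is negative definite, because $Q$ has infinite support and a nontrivial combination of $1,e^{yx},e^{bx}$ has at most two zeros. So the maximizer is unique and satisfies $\int h_y/s\,\dd Q=0$. It follows that $\int s^{-1}\,\dd Q=\int(s-z\cdot h_y)/s\,\dd Q=1$. Thus $P$ is a probability law with $\E_Pe^{bX}=B$ and $\E_Pe^{yX}=1$, whence $\gamma(P)=y$ and $P\in\cP$.

\emph{Weak duality.} The inequality $D(Q\|P)\ge\int\log s\,\dd Q-\log\int s\,\dd P$ and \eqref{eq:mean} give, for every law $Q$,
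\begin{equation}\label{eq:weak}
 H(Q,y)\le D(Q\|P)\qquad\text{if }P\in\cP\text{ and }\gamma(P)\le y .
\end{equation}
The same holds for any law $P$ with $\E_Pe^{yX}=1$ and $\E_Pe^{bX}\le B$.

\emph{Part (ii).} Put $\varepsilon=\gamma_b(Q)-y$. It suffices to show that $H(Q,y)=o(\varepsilon)$ as $\varepsilon\downarrow0$, for then $\phi(Q,y)>c/\gamma_b(Q)$ for small $\varepsilon$. As in \cite[Proposition~6.2]{hpz}, we add a distant atom. For $x>0$ let
\[
 P=(1-p)Q+p\delta_x,\qquad p=\frac{1-\mu_y}{e^{yx}-\mu_y}.
\]
Then $\E_Pe^{yX}=1$, $\E_Pe^{bX}\le\mu_b+pe^{bx}$ and $D(Q\|P)\le-\log(1-p)$.

If $\gamma(Q)<b$, then $1-\mu_y=O(\varepsilon)$. Taking $e^{bx}=\varepsilon^{-1/2}$ gives $p=o(\varepsilon)$ and $pe^{bx}\to0$. If $\gamma(Q)\ge b$, taking $x=\varepsilon^{-1/2}$ gives $p=o(\varepsilon)$ and $pe^{bx}\to1-\mu_b$. In both cases $\E_Pe^{bX}\le B$ for small $\varepsilon$, and weak duality proves the claim.

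\emph{Part (i).} Laws with $\gamma(P)\ge b$ contribute at most $c/b$ to \eqref{eq:fstar}. For the others, apply \eqref{eq:weak} with $y=\gamma(P)$. This gives $f^*\le F$.

Let $Q\in\cP$ and $a\le y<\gamma_b(Q)$. Apply (iii) to $(1-\tau)Q+\tau R\in\cP^+$, obtaining a maximizer $z$ and a law $P\in\cP$ with $\gamma(P)=y$. Since $\dd Q/\dd P\le s_{z,y}/(1-\tau)$, we have $D(Q\|P)\le H(Q,y)-\log(1-\tau)$. Letting $\tau\downarrow0$ gives $f^*(c,Q)\ge\phi(Q,y)$. If $\gamma(Q)\ge b$, this and (ii) give $f^*(c,Q)=F(Q)$. If $\gamma(Q)<b$, the remaining terms of $F(Q)$ are at most $c/\gamma(Q)$, which is the contribution of $P=Q$ to \eqref{eq:fstar}.

Finally, let $Q_j\to Q$ weakly and $y_j\to y<b$. For $z\in Z_y^\circ$, the ratio $s_{z,y_j}/s_{z,y}$ tends to $1$ uniformly, and $\log s_{z,y}$ is continuous and bounded below. Hence $\liminf_jH(Q_j,y_j)\ge H(Q,y)$. If instead $y_j\to b$, then $\limsup_j\phi(Q_j,y_j)\le c/b$. By compactness of $[a,b]$, the function $F$ is upper semicontinuous.
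\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Near any point $(z,y)$ with $z\in Z_y^\circ$, the function $s_{z,y}(x)$ lies between two positive multiples of $1+e^{bx}$. Each of its derivatives in $(z,y)$ is $O(1+e^{bx})$, because $0<y<b$. So the derivatives of $\log s_{z,y}(x)$ are locally bounded, uniformly in $x$, and $G_Q$ is smooth. Its Hessian in $z$ is negative definite, so $z(Q,\cdot)$ is smooth by the implicit function theorem. Compactness of $Y$ now gives $\rho$ and (i).

The variable $\log(1+e^{bX})$ is uniformly integrable under the laws $Q_j$. By (i), $G_{Q_j}$ and each of its derivatives converge pointwise on $\mathcal T$, and by equicontinuity they converge uniformly. This gives the Hessian bound.

Fix $r\in(0,\rho]$. On the circle of radius $r$ about $z(Q,y)$, the function $G_Q(\cdot,y)$ is smaller than at the centre by at least $\kappa r^2$. For large $j$, uniformly in $y$, the function $G_{Q_j}(\cdot,y)$ is then also smaller on the circle than at the centre. By concavity and the Hessian bound, it has a unique global maximizer, and this lies inside the circle.

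At the maximizer, $\partial_yH=G_y$ and $\partial_y^2H=G_{yy}-G_{yz}G_{zz}^{-1}G_{zy}$, where subscripts denote partial derivatives. This proves convergence in $C^2(Y)$. Since $y^2\phi'=H-y\,\partial_yH-c$, it also proves \eqref{eq:slope}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
After mixing with a small multiple of $R$, we may start from a law $Q\in\cP^+$ that satisfies \eqref{eq:spread} on all of $\R$. For $x>0$ put $Q^\tau=(1-\tau)Q+\tau\delta_x$ and $\Phi(\tau,y)=\phi(Q^\tau,y)$. There is $\tau_0>0$, depending on $x$, such that for $0\le\tau\le\tau_0$ the law $Q^\tau$ has the same two properties and all maximizers of $\Phi(\tau,\cdot)$ lie in $[a,\bar y)$. By Lemma~\ref{lem:stable} and the implicit function theorem, we may also assume that $\Phi$ is smooth on $[0,\tau_0]\times Y$. Moreover,
\[
 \Phi_\tau(0,y)=-\frac{\log s_{z(Q,y),y}(x)-H(Q,y)}y .
\]
By Lemma~\ref{lem:stable}(i), the numerator is $bx+O(1)$ and its derivative in $y$ is $O(1)$, uniformly in $x>0$ and $y\in Y$. Hence $\Phi_{\tau y}(0,y)=bx/y^2+O(1)$. Fix $x$ large, and then $\tau_0$ small, so that $\Phi_{\tau y}>0$ on $[0,\tau_0]\times Y$.

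For $\tau<\tau'$, every maximizer of $\Phi(\tau,\cdot)$ is now at most every maximizer of $\Phi(\tau',\cdot)$. So the maximizer is unique for all but countably many $\tau$. The equation $\Phi_y(\tau,a)=0$ has at most one solution. In the interior of the rectangle, the zero set of $\Phi_y$ is the graph of a smooth function $\tau(y)$ on an open set, with derivative $-\Phi_{yy}/\Phi_{\tau y}$. The critical values of this function form a null set by Sard's theorem. Thus $Q^\tau$ is nondegenerate for almost every $\tau\in(0,\tau_0)$.
\end{proof}

\end{document}
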